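\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\SL}{\operatorname{SL}}

\numberwithin{equation}{section}

\begin{document}

\title[Kempf and Harder-Narasimhan filtrations]
{An elementary proof that the Kempf and Harder-Narasimhan filtrations coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'omez, Sols and Zamora proved that, for all large twists, Kempf's optimal
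1-parameter subgroup for an unstable torsion free sheaf induces the
Harder-Narasimhan filtration. We derive their theorem from a short induction on
monomial ideals and the Cauchy-Schwarz inequality. The proof needs no boundedness
theorem, no Le Potier-Simpson estimate, and no theorem of Geometric Invariant Theory.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a smooth complex projective variety $X$ with an ample line bundle $\SO_X(1)$.
All sheaves are coherent, $P_E(m)=\chi(E(m))$ denotes the Hilbert polynomial, and
polynomials are compared by their values at large integers. A nonzero torsion free
sheaf $E$ is \emph{semistable} if $P_F/\rk F\leq P_E/\rk E$ for each nonzero
$F\subset E$, and \emph{unstable} otherwise. Its \emph{Harder-Narasimhan filtration}
$$
0=E_0\subset E_1\subset\cdots\subset E_{t+1}=E
$$
is characterized by two conditions on the factors $E^i=E_i/E_{i-1}$:
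\begin{enumerate}
\item they are torsion free and semistable;
\item $P_{E^1}/\rk E^1>\cdots>P_{E^{t+1}}/\rk E^{t+1}$.
\end{enumerate}

Geometric Invariant Theory (GIT) provides a second filtration. For large $m$,
Gieseker \cite{Gi} represents $E$ by a point of a projective space on which
$\SL(V)$ acts, where $V=H^0(E(m))$. When this point is GIT unstable, Kempf
\cite{Ke} singles out the weighted filtration of $V$ that destabilizes it most.
The terms of this filtration generate subsheaves of $E$, which form the
\emph{$m$-Kempf filtration}. The theorem of G\'omez, Sols and Zamora
\cite[Proposition 4.3 and Corollary 5.4]{GSZ} says that, if $E$ is unstable and $m$
is large enough (depending on $E$), the $m$-Kempf filtration is independent of $m$
and equals the Harder-Narasimhan filtration. The purpose of this article is to give
a short, self-contained proof.

The argument in \cite{GSZ} starts from Kempf's theorem and the Gieseker-Maruyama
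comparison between semistability and GIT semistability. It solves an optimization
problem on a convex cone, bounds the slopes of the $m$-Kempf subsheaves by the Le
Potier-Simpson estimate, deduces that these subsheaves are bounded and uniformly
regular, proves that they stabilize, and finally checks (1) and (2). Hoskins and
Kirwan \cite{HK} (see also \cite{Ho}) obtain the corresponding result for Simpson's
linearization. They use the structure theory of the unstable strata, boundedness,
and Simpson's comparison theorem \cite{Si}. A further route, suggested in the
introduction of \cite{GSZ}, goes through a theorem of Ramanan and Ramanathan
\cite{RR}, and again requires comparing the two notions of semistability.

The difficulty common to these approaches is that a single $m$ must work for
infinitely many subsheaves. We observe that, for subsheaves of a \emph{fixed}
sheaf, this is a combinatorial fact unrelated to slopes or stability: in any family
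of graded modules generated in bounded degrees, one member has the smallest Hilbert
function from some degree on (Lemma \ref{smallest}). After that, one application
of the Cauchy-Schwarz inequality finds the maximum of Kempf's function and shows
where it is attained (Theorem \ref{main}). No separate stabilization argument is
needed. The only results we assume are the basic properties of Hilbert polynomials
and Serre's theorems on ample line bundles, recalled where they are used.

Both steps draw on known ideas. Lemma \ref{smallest} belongs to the theory of
Macaulay \cite{Mac} and Gotzmann \cite{Go}; see \cite{De} for modules, and
\cite{Mg,AP} for closely related finiteness results, including Sit's theorem that
Hilbert polynomials are well ordered. Its proof removes one coordinate subspace at
a time, as in the Stanley filtrations of Maclagan and Smith \cite{MS}. The scalar
product of two filtrations, computed in a common adapted basis, is a standard tool
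(see \cite{Ch,Co}), and for objects of finite length the Harder-Narasimhan
filtration is known to solve Kempf's optimization problem \cite{Za,Ho,Co}. Our
contribution is to use Lemma \ref{smallest} in place of the estimates and
boundedness theorems, and so to reduce the whole theorem to these two steps.

We argue in the opposite direction to \cite{GSZ}, where the Kempf filtration is
studied with no candidate in view, with the aim of treating other moduli problems.
We first construct the candidate and then check that it is optimal. As in
\cite{GSZ}, the existence of the Harder-Narasimhan filtration is not assumed: it
also follows from Lemma \ref{smallest}.

\section{The Kempf function}

This section fixes the definitions, which are those of \cite[Section 1]{GSZ}.
Let $E$ be torsion free of rank $r>0$, and take $m$ such that $E(m)$ is globally
generated and has no higher cohomology. Put $V=H^0(E(m))$ and $p=\dim V$.
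Gieseker's point is the class, up to scalars, of the linear map
$$
Q:\wedge^rV\longrightarrow H^0(\det(E)(rm))\; .
$$
For a subspace $W\subset V$, let $E_W$ be the image of $W\otimes\SO_X(-m)\to E$,
and write $\rk W=\rk E_W$.

A \emph{weighted filtration} $(W_\bullet,n_\bullet)$ of $V$ consists of subspaces
$0=W_0\subsetneq W_1\subsetneq\cdots\subsetneq W_{s+1}=V$, with $s\geq1$, and
positive rational numbers $n_1,\dots,n_s$. A basis $e_1,\dots,e_p$ of $V$ is
\emph{adapted} to $W_\bullet$ if each $W_j$ is spanned by a part of it. Given such
a basis, let $\one_W\in\QQ^p$ have $k$-th coordinate $1$ if $e_k\in W$ and $0$
otherwise, and set
\begin{equation}\label{gamma}
\Gamma=\sum_{j=1}^s n_j\big((\dim W_j)\,\one_V-p\,\one_{W_j}\big)\in\QQ^p\; .
\end{equation}
The coordinates of $\Gamma$ add up to zero. Those corresponding to basis vectors in
$W_j\setminus W_{j-1}$ have a common value $\Gamma_j$, and
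$\Gamma_{j+1}-\Gamma_j=p\,n_j>0$. In particular, the basis and $\Gamma$ determine
the weighted filtration. The vector of exponents of any nontrivial 1-parameter
subgroup of $\SL(V)$, in a diagonalizing basis, has this form.

The Hilbert-Mumford weight $\mu$ is the least $\Gamma$-weight of a product
$e_{k_1}\wedge\dots\wedge e_{k_r}$ on which $Q$ does not vanish, that is, whose
factors are generically independent. At most $\rk W_j$ of these factors lie in
$W_j$, and choosing them successively in $W_1,W_2,\dots$ gives equality for all $j$
at once. Hence
\begin{equation}\label{mu}
\mu(W_\bullet,n_\bullet)=\sum_{j=1}^s n_j\,(r\dim W_j-p\rk W_j)\; .
\end{equation}
The \emph{Kempf function} is
$$
\nu(W_\bullet,n_\bullet)=\frac{\mu(W_\bullet,n_\bullet)}{\|\Gamma\|}\; ,
$$
where the norm comes from the standard scalar product $(\cdot,\cdot)$ of $\QQ^p$.
It is unchanged when all the $n_j$ are rescaled by the same positive factor.

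If $\nu$ has a positive maximum, attained at a unique weighted filtration
$(W_\bullet,n_\bullet)$ up to rescaling, this is called the \emph{Kempf filtration
of $V$}, and the sheaves $E_{W_j}$ form the \emph{$m$-Kempf filtration of $E$}.
Kempf's theorem \cite{Ke} guarantees such a maximum whenever $\nu$ takes a positive
value. We shall not use it, since we will find the maximum directly.

\section{Hilbert functions}

Let $S=\CC[x_0,\dots,x_N]$ with its standard grading. In this section a module is a
finitely generated graded $S$-module. Recall from \cite[I.7]{Ha} that the Hilbert
function $m\mapsto\dim M_m$ agrees for large $m$ with a polynomial $P_M$. If
$P_M\neq0$, its leading term is $c\,m^e/e!$ for integers $e\geq0$ and $c\geq1$; we
call $(e,c)$ the \emph{type} of $M$. For $M=S/I$, the integer $e$ is the dimension
of the zero locus of $I$ in $\PP^N$.

\begin{lem}[Macaulay]\label{monomial}
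A module generated in degree $d$ has the same Hilbert function as a finite sum
$\bigoplus_j(S/I_j)(-d)$, where the $I_j$ are monomial ideals.
\end{lem}

\begin{proof}
Write the module as $(\bigoplus_jSu_j)/R$, with free generators $u_j$ of degree $d$,
and order the monomials $x^\alpha u_j$ lexicographically by $(j,\alpha)$.
Multiplication by a variable preserves this order, so the leading monomials of the
nonzero homogeneous elements of $R$ span a submodule $\bigoplus_jI_ju_j$. By
Gaussian elimination it has the same dimension as $R$ in each degree.
\end{proof}

\begin{lem}\label{smallest}
Let $\mathcal M$ be a nonempty family of modules, all generated in degrees $\leq d$.
There are a member $M^*$ of $\mathcal M$ and an integer $m_0$ such that
$$
\dim M^*_m\leq\dim M_m\qquad\text{for all }M\in\mathcal M\text{ and all }m\geq m_0\; .
$$
\end{lem}

\begin{proof}
If some member has Hilbert polynomial zero, take it as $M^*$. Otherwise let $(e,c)$
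be the lexicographically smallest type of a member. We use induction on $(e,c)$,
for all $d$ simultaneously.

Only the Hilbert functions in degrees $\geq d$ matter. So we may replace each $M$ by
its truncation $M_{\geq d}$, which is generated in degree $d$, and then assume by
Lemma \ref{monomial} that $M=\bigoplus_j(S/I_j)(-d)$ with $I_j$ monomial. Since
$\deg P_M\geq e$, the zero locus of some $I_j$ has dimension at least $e$. This locus
is a union of coordinate subspaces, so it contains a coordinate subspace of
dimension $e$. Thus $I_j\subset J$ for an ideal $J$ generated by $N-e$ of the
variables.

Let $M'$ be obtained from $M$ by replacing this one summand $(S/I_j)(-d)$ with
$(J/I_j)(-d)$. Then $M'$ is generated in degrees $\leq d+1$. As $S/J$ is a
polynomial ring in $e+1$ variables,
$$
\dim M'_m=\dim M_m-\binom{m-d+e}{e}\qquad\text{for }m\geq d\; .
$$
The subtracted term is the same for all $M$, so it suffices to prove the lemma for
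the family of the $M'$. If $M$ has type $(e,c)$, then either $P_{M'}=0$ or $M'$ has
smaller type. So the new family is covered by the first sentence of the proof or by
the induction hypothesis.
\end{proof}

\section{Sections of subsheaves}

We use the following theorems of Serre \cite{Se}, \cite[II.5, III.5]{Ha}. If $G$ is
a sheaf on $X$, then $G(m)$ is globally generated and has no higher cohomology for
large $m$. If $G$ is a sheaf on $\PP^N$, then $\bigoplus_{l\geq0}H^0(G(l))$ is a
finitely generated $S$-module.

\begin{prop}\label{largest}
Let $\mathcal F$ be a nonempty set of subsheaves of a sheaf $G$ on $X$. There are
$F^*\in\mathcal F$ and an integer $m_0$ such that
$$
h^0(F(m))\leq P_{F^*}(m)\qquad\text{for all }F\in\mathcal F\text{ and all }m\geq m_0\; .
$$
In particular, $P_F\leq P_{F^*}$ for all $F\in\mathcal F$.
\end{prop}

\begin{proof}
Choose $q>0$ such that $\SO_X(q)$ embeds $X$ in some $\PP^N$. Fix
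$b\in\{0,\dots,q-1\}$ and put $M(F)=\bigoplus_{l\geq0}H^0(F(ql+b))$. Since $M(G)$ is
finitely generated, Lemma \ref{smallest} applies to its quotients $M(G)/M(F)$, for
$F\in\mathcal F$. We obtain $F_b\in\mathcal F$ such that
$$
h^0(F(m))\leq h^0(F_b(m))=P_{F_b}(m)
$$
for all $F\in\mathcal F$ and all $m\equiv b\pmod q$ beyond a bound independent of
$F$. Fixing $F$ and letting $m$ grow gives $P_F\leq P_{F_b}$. Hence
$F_0,\dots,F_{q-1}$ have the same Hilbert polynomial, and we take $F^*=F_0$.
\end{proof}

The two consequences that we need are classical; compare
\cite[Theorem 4.4.1 and Section 1.3]{HL}. The usual proof of the first uses the Le
Potier-Simpson estimate and Grothendieck's boundedness lemma.

\begin{cor}\label{sections}
Let $G$ be torsion free and semistable. There is an integer $m_0$ such that, for all
$m\geq m_0$ and all subsheaves $F\subset G$,
$$
h^0(F(m))\leq\frac{P_G(m)}{\rk G}\,\rk F\; .
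$$
\end{cor}

\begin{proof}
For each $k=0,\dots,\rk G$, apply Proposition \ref{largest} to the subsheaves of
rank $k$. By hypothesis $P_{F^*}\leq kP_G/\rk G$, and these finitely many
inequalities of polynomials hold at every large $m$.
\end{proof}

\begin{cor}\label{existence}
Every nonzero torsion free sheaf $E$ has a filtration satisfying conditions
\textup{(1)} and \textup{(2)} of the introduction.
\end{cor}

\begin{proof}
By Proposition \ref{largest}, applied rank by rank, $P_F/\rk F$ attains a maximum on
the nonzero subsheaves of $E$. Let $E_1$ attain it and have the largest possible
rank. Then $E_1$ is semistable. Also $E/E_1$ is torsion free, since a strictly larger
subsheaf of the same rank would have a larger Hilbert polynomial. If $E_1\neq E$,
filter $E/E_1$ by induction on the rank and let $E_2,E_3,\dots$ be the preimages in
$E$. The choice of $E_1$ gives $P_{E_1}/\rk E_1>P_{E_2}/\rk E_2$, which is equivalent
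to the first inequality in (2).
\end{proof}

\section{The Harder-Narasimhan filtration gives the maximum}

Let $E$ be an unstable torsion free sheaf of rank $r$, and let $E_\bullet$ be any
filtration satisfying (1) and (2). Then $t\geq1$. Write $r^i=\rk E^i$ and
$P^i=P_{E^i}$. Choose $m_1$ such that the following hold for every $m\geq m_1$:
\begin{itemize}
\item[(a)] each $E_i(m)$ is globally generated and has no higher cohomology;
\item[(b)] the numbers $a_i=r^i/P^i(m)$ satisfy $0<a_1<\dots<a_{t+1}$;
\item[(c)] $a_i\,h^0(F(m))\leq\rk F$ for every $i$ and every subsheaf $F\subset E^i$.
\end{itemize}
This is possible by Serre's theorem, condition (2) and Corollary \ref{sections},
respectively. Fix $m\geq m_1$ and put $V_i=H^0(E_i(m))\subset V$. By (a), we have
$E_{V_i}=E_i$, and $V_i/V_{i-1}=H^0(E^i(m))$ has dimension $P^i(m)$. For a subspace
$W\subset V$, let $\gr^iW$ be the image of $W\cap V_i$ in $V_i/V_{i-1}$.

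\begin{lem}\label{rank}
Every subspace $W\subset V$ satisfies
$$
\sum_{i=1}^{t+1}a_i\dim\gr^iW\leq\rk W\; ,
$$
with equality if $W$ is a term of $V_\bullet$.
\end{lem}

\begin{proof}
Let $F^i$ be the image of $E_W\cap E_i$ in $E^i$. Then $\rk W=\sum_i\rk F^i$ and
$\gr^iW\subset H^0(F^i(m))$, so the inequality follows from (c). For $W=V_k$ both
sides equal $r^1+\dots+r^k$.
\end{proof}

\begin{thm}\label{main}
For every $m\geq m_1$, the Kempf function has maximum
$$
\nu_{\max}=\bigg(\sum_{i=1}^{t+1}P^i(m)\Big(a_i-\frac rp\Big)^2\bigg)^{1/2}>0\; .
$$
Up to rescaling, it is attained at exactly one weighted filtration, namely
$V_\bullet$ with the weights $n_i=(a_{i+1}-a_i)/p$.
\end{thm}

\begin{proof}
We have $\nu_{\max}>0$ because $a_1\neq a_2$. Let $(W_\bullet,n_\bullet)$ be any
weighted filtration of $V$.

First choose a basis adapted to both $V_\bullet$ and $W_\bullet$. To do so, take a
basis of each $V_i/V_{i-1}$ adapted to $\gr^iW_\bullet$, and lift each of its vectors
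to $W_j\cap V_i$, with $j$ as small as possible. The lifts form a basis
$e_1,\dots,e_p$ of $V$ adapted to $V_\bullet$, and $W_j$ contains exactly
$\dim\gr^iW_j$ of those in $V_i\setminus V_{i-1}$. These numbers add up to
$\dim W_j$, so the basis is also adapted to $W_\bullet$.

Let $\Gamma$ be the vector \eqref{gamma} in this basis, and define $v\in\QQ^p$ by
$$
v_k=a_i-\frac rp\qquad\text{if }e_k\in V_i\setminus V_{i-1}\; .
$$
Then $\|v\|=\nu_{\max}$ and $(\one_V,v)=\sum_ir^i-r=0$, while Lemma \ref{rank} says
that $(\one_{W_j},v)\leq\rk W_j-\frac rp\dim W_j$. Hence \eqref{mu}, \eqref{gamma}
and the Cauchy-Schwarz inequality give
\begin{equation}\label{chain}
\mu(W_\bullet,n_\bullet)\;\leq\;-p\sum_{j=1}^sn_j\,(\one_{W_j},v)
\;=\;(\Gamma,v)\;\leq\;\|\Gamma\|\,\nu_{\max}\; .
\end{equation}
Thus $\nu\leq\nu_{\max}$.

For $V_\bullet$ with the stated weights we have $\Gamma=v$, because both vectors have
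coordinate sum zero and the same jumps $a_{i+1}-a_i$. The first inequality in
\eqref{chain} is then an equality by Lemma \ref{rank}, and so is the second.
Therefore $\nu_{\max}$ is attained.

Conversely, if $\nu(W_\bullet,n_\bullet)=\nu_{\max}$, equality holds in the
Cauchy-Schwarz inequality, so $\Gamma=v$ after rescaling. Since the basis and
$\Gamma$ determine the weighted filtration, this is $V_\bullet$ with the stated
weights.
\end{proof}

\begin{cor}[G\'omez-Sols-Zamora]\label{gsz}
Let $E$ be an unstable torsion free sheaf. For all $m\geq m_1$ the $m$-Kempf
filtration of $E$ exists and equals the Harder-Narasimhan filtration. In particular,
it does not depend on $m$.
\end{cor}

\begin{proof}
By Theorem \ref{main} the Kempf filtration of $V$ is $V_\bullet$, and $E_{V_i}=E_i$
by (a).
\end{proof}

\begin{rem}
Two further results that \cite{GSZ} takes as input follow from this proof. The
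Harder-Narasimhan filtration of an unstable sheaf is unique, since any filtration
satisfying (1) and (2) is the $m$-Kempf filtration for large $m$. Also, if $E$ is
semistable, the same computation with $t=0$ has $v=0$, and \eqref{chain} reads
$\mu\leq0$. So, for fixed $E$ and large $m$, the sheaf is semistable if and only if
Gieseker's point satisfies the Hilbert-Mumford criterion for semistability.
\end{rem}

\begin{thebibliography}{GSZ}

\bibitem[AP]{AP} M. Aschenbrenner and W. Y. Pong,
\textit{Orderings of monomial ideals,}
Fund. Math. \textbf{181} (2004), 27--74.

\bibitem[Ch]{Ch} H. Chen,
\textit{Maximal slope of tensor product of Hermitian vector bundles,}
J. Algebraic Geom. \textbf{18} (2009), 575--603.

\bibitem[Co]{Co} C. Cornut,
\textit{On Harder-Narasimhan filtrations and their compatibility with tensor products,}
Confluentes Math. \textbf{10} (2018); arXiv:1703.08047.

\bibitem[De]{De} R. Dellaca,
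\textit{Gotzmann regularity for globally generated coherent sheaves,}
J. Pure Appl. Algebra \textbf{220} (2016); arXiv:1410.8612.

\bibitem[Gi]{Gi} D. Gieseker,
\textit{On the moduli of vector bundles on an algebraic surface,}
Ann. of Math. (2) \textbf{106} (1977), 45--60.

\bibitem[GSZ]{GSZ} T. L. G\'omez, I. Sols and A. Zamora,
\textit{A GIT interpretation of the Harder-Narasimhan filtration,}
Rev. Mat. Complut. \textbf{28} (2015), 169--190; arXiv:1112.1886.

\bibitem[Go]{Go} G. Gotzmann,
\textit{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes,}
Math. Z. \textbf{158} (1978), 61--70.

\bibitem[Ha]{Ha} R. Hartshorne,
Algebraic geometry, Graduate Texts in Mathematics 52, Springer-Verlag, 1977.

\bibitem[Ho]{Ho} V. Hoskins,
\textit{Stratifications for moduli of sheaves and moduli of quiver representations,}
Algebr. Geom. \textbf{5} (2018); arXiv:1407.4057.

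\bibitem[HK]{HK} V. Hoskins and F. Kirwan,
\textit{Quotients of unstable subvarieties and moduli spaces of sheaves of fixed
Harder-Narasimhan type,}
Proc. Lond. Math. Soc. (3) \textbf{105} (2012), 852--890.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn,
The geometry of moduli spaces of sheaves, Aspects of Mathematics E31, Vieweg, 1997.

\bibitem[Ke]{Ke} G. Kempf,
\textit{Instability in invariant theory,}
Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[Mac]{Mac} F. S. Macaulay,
\textit{Some properties of enumeration in the theory of modular systems,}
Proc. London Math. Soc. (2) \textbf{26} (1927), 531--555.

\bibitem[Mg]{Mg} D. Maclagan,
\textit{Antichains of monomial ideals are finite,}
Proc. Amer. Math. Soc. \textbf{129} (2001), 1609--1615.

\bibitem[MS]{MS} D. Maclagan and G. G. Smith,
\textit{Uniform bounds on multigraded regularity,}
J. Algebraic Geom. \textbf{14} (2005), 137--164.

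\bibitem[RR]{RR} S. Ramanan and A. Ramanathan,
\textit{Some remarks on the instability flag,}
T\^ohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem[Se]{Se} J.-P. Serre,
\textit{Faisceaux alg\'ebriques coh\'erents,}
Ann. of Math. (2) \textbf{61} (1955), 197--278.

\bibitem[Si]{Si} C. Simpson,
\textit{Moduli of representations of the fundamental group of a smooth projective variety I,}
Publ. Math. I.H.E.S. \textbf{79} (1994), 47--129.

\bibitem[Za]{Za} A. Zamora,
\textit{On the Harder-Narasimhan filtration for finite dimensional representations of quivers,}
Geom. Dedicata \textbf{170} (2014); arXiv:1210.5475.

\end{thebibliography}

\end{document}
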